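\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{pf}[1]{\par\noindent{\bf Proof of #1.}\ }%
{\nobreak\ \ \hbox{\vrule height1.5ex width.5em}\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\bI}{\mathbf I}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{\bf Kausz-type compactifications via consecutive Pl\"ucker coordinates}
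\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the structure theorem of Fang and Wu for the
Kausz-type compactifications $\T_{s,p,n}$, over $\Spec\Z$ and for all
$s,p,n$. Using Cramer's rule, we identify one open subset of $\T_{s,p,n}$,
defined by consecutive Pl\"ucker coordinates, with the product of an affine
space and a smooth toric scheme. This subset meets every orbit because the
acting group is irreducible. Smoothness, the boundary divisors, the orbits and
the flat retraction onto the generalized space of complete collineations are
then read off from the fan. As an application, we recover the description of
$\T_{s,p,n}$ as the universal family of a Hilbert quotient without deformation
theory.
\end{abstract}

\section{Introduction}

A space of complete collineations compactifies the linear maps of maximal rank,
taken up to scalars, by keeping track of all their exterior powers. These spaces
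were studied by Semple \cite{Se}, Tyrrell \cite{Ty}, Vainsencher \cite{Va} and
Laksov \cite{La}, among others. They are basic examples of the wonderful
varieties that grew out of the work of De Concini--Procesi \cite{DP}. Here a
smooth projective variety with an action of a connected reductive group is
{\it wonderful} if its stable prime divisors are smooth with simple normal
crossings, and taking intersections is a bijection from the sets of such divisors
to the orbit closures.

Kausz \cite{Ka} constructed a counterpart of the complete collineations for the
group $\GL_p$ itself, and Thaddeus \cite{Th} obtained the complete collineations
as a quotient of a Grassmannian by $\Gm$. Fang--Wu \cite{FW}, building on
\cite{F1}, united the two constructions in one family of blow-ups of
Grassmannians, whose boundary and orbits they described over $\Z$. Our purpose is
to derive their description directly from the definition of these spaces, with no
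sequence of blow-ups and no induction.
\smallskip

The setting is the following. Fix integers $0<s,p<n$ and a free $\Z$-module
$E=E_1\oplus E_2$, where $E_1$ and $E_2$ have ranks $s$ and $n-s$. Put
\[
G:=\GL(E_1)\times\GL(E_2),\qquad m:=\min\{s,p\},\qquad r:=\min\{s,n-s,p,n-p\}.
\]
The module $V:=\bigwedge^pE$ is the direct sum of the non-zero $G$-modules
\[
V_k:=\bigwedge\nolimits^{m-k}E_1\otimes\bigwedge\nolimits^{p-m+k}E_2,
\qquad 0\le k\le r.
\]
Write $\omega_k$ for the component of $\omega\in V$ in $V_k$. On the Grassmannian
$X:=G(p,n)\subset\PP(V)$ of $p$-planes in $E$, consider the rational map
\[
\mathcal K:X\dashrightarrow\PP(V)\times\prod_{k=0}^r\PP(V_k),\qquad
[\omega]\longmapsto\big([\omega];[\omega_0],\dots,[\omega_r]\big).
\]

\begin{definition}[\cite{FW}]
The Kausz-type compactification $\T=\T_{s,p,n}$ is the closure of the image of
$\mathcal K$. The generalized space of complete collineations $\M=\M_{s,p,n}$ is
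the image of $\T$ in $\prod_k\PP(V_k)$. Both carry the reduced structure, and
$\pi:\T\to\M$ denotes the projection.
\end{definition}

The result to be proved is \cite[Theorem 1.2]{FW}. Normal crossings are
understood relative to $\Spec\Z$, and the assertions about orbits hold in every
geometric fiber.

\begin{theorem}[Fang--Wu]\label{main}
The scheme $\T$ is a smooth projective $G$-scheme over $\Spec\Z$, and
$\mathcal K^{-1}$ extends to a morphism $R:\T\to X$. There is an open $G$-orbit in
$\T$. Its complement is a simple normal crossing divisor with $2r$ smooth prime
components $D_1^\pm,\dots,D_r^\pm$, which have the following properties.
\begin{enumerate}[label={\rm(\Alph*)}]
\item Both $D_1^+$ and $D_1^-$ are isomorphic to $\M$, which is smooth and
projective over $\Spec\Z$.

\item There is a flat $G$-equivariant retraction $\mathcal P:\T\to D_1^-$ that maps
$D_1^+$ isomorphically onto $D_1^-$. For $2\le i\le r$, the divisors $D_i^-$ and
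$D_{r+2-i}^+$ have the same image $\check D_i$ under $\mathcal P$.

\item Let $\bI=(I^+,I^-)$ range over the pairs of subsets of $\{1,\dots,r\}$ with
\begin{equation}\label{adm}
\min I^++\min I^-\ge r+2\qquad(\min\emptyset:=+\infty).
\end{equation}
Then $\bI\mapsto D_{\bI}:=\bigcap_{i\in I^+}D_i^+\cap\bigcap_{i\in I^-}D_i^-$ is a
bijection onto the set of $G$-orbit closures in $\T$.

\item The divisor $D_1^-$ is wonderful, and its $G$-stable prime divisors are
$\check D_2,\dots,\check D_r$.
\end{enumerate}
\end{theorem}

Let $\Gm$ act on $X$ by scaling $E_2$. Over an algebraically closed field, the
Hilbert quotient $X/\!\!/\Gm$ is the closure in $\Hilb(X)$ of the set of closures of
general orbits. A few more lines give the next statement. Its second half is
\cite[Theorem 1.7]{FW}, and the isomorphism $\M\cong X/\!\!/\Gm$ over $\mathbb C$ is
due to Thaddeus \cite{Th}.

\begin{theorem}\label{hilb}
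The flat family $\T\subset X\times\M$ over $\M$ defines a closed immersion
$\M\to\Hilb(X)$ over $\Spec\Z$. Over any algebraically closed field its image is
$X/\!\!/\Gm$, so that $\pi$ is the universal family of the Hilbert quotient.
\end{theorem}

The proof of Theorem \ref{main} in \cite{FW} presents $\T$ as an iterated blow-up
and attaches a {\it Mille Cr\^epes} chart to each sequence of pivots in a two-block
Gaussian elimination. Several families of minors are evaluated to show that the
charts embed, an induction along the blow-ups shows that they cover, and the boundary
is described through the Bia{\l}ynicki-Birula decomposition. Charts of this kind
also underlie the later papers \cite{F2,FMW}. For $n=2s=2p$, smooth
compactifications were constructed by successive blow-ups in \cite{Ka} and,
starting from the Grassmannian, in \cite{Hu}. Over $\mathbb C$, deformation theory
gives the smoothness of the Chow quotient and the normal crossings of its boundary
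\cite{ORSW,OS}.

We follow instead the plan that De Concini--Procesi \cite{DP} and Strickland
\cite{St} used for wonderful compactifications (see also \cite[\S\S 6.1--6.2]{BK}):
describe one big cell with a toric slice, and move it by the group. The slice that
occurs is Kausz's toric scheme. For $n=2s=2p$, both its fan and our charts appear in
\cite[\S 4]{Ka}, where the charts come out of an induction over blow-ups; see
\cite{MT} for another description of the fan. Our contribution is a direct
derivation of the big cell from the map $\mathcal K$, valid over $\Z$ and for all
$s,p,n$ at once. It rests on one observation. If $r+1$ suitable consecutive minors
of a $p$-plane are invertible, then the plane is a unipotent translate of a diagonal
one, and each free entry of the unipotent matrix is, up to sign, a ratio of two
Pl\"ucker coordinates {\it from the same summand} $V_k$. These entries therefore stay
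regular along the boundary. Apart from linear algebra, the proof of Theorem
\ref{main} uses only faithfully flat descent and the orbit--cone correspondence for
a smooth fan.
\smallskip

The paper is arranged as follows. In \S\ref{prelim} we define the big cell and
reduce the problem to it. In \S\ref{coord} we compute the big cell. Theorems
\ref{main} and \ref{hilb} are deduced in \S\ref{orbits}.

\section{Preliminaries}\label{prelim}

Put $m':=\min\{n-s,n-p\}$, so that $r=\min\{m,m'\}$ and $m+n-s=p+m'$. We number
bases of the two summands consecutively, allowing non-positive indices:
\[
E_1=\langle e_j:m-s<j\le m\rangle,\qquad E_2=\langle e_j:m<j\le p+m'\rangle.
\]
A set $I$ of $p$ indices has {\it weight} $k$ if exactly $m-k$ of its elements are
$\le m$. The Pl\"ucker coordinates $P_I$ with $I$ of weight $k$ are the coordinates
on $V_k$. For $0\le k\le r$, the interval
\[
I_k:=\{k+1,\dots,k+p\}
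\]
has weight $k$. For $J\subset\{1,\dots,r\}$, let $\varepsilon_J\in V_{|J|}$ be obtained
from $e_1\wedge\dots\wedge e_p$ by replacing $e_j$ with $e_{p+j}$ for each $j\in J$.
Up to sign, the $\varepsilon_J$ are distinct members of the standard basis of $V$. The
{\it consecutive Pl\"ucker coordinates} are $\Delta_k:=\pm P_{I_k}$, with the sign
fixed by $\Delta_k(\varepsilon_{\{1,\dots,k\}})=1$.

By construction $\T$ and $\M$ are integral and projective over $\Z$, and the first
projection is a morphism $R:\T\to X$ extending $\mathcal K^{-1}$. Since
$\mathcal K$ is equivariant and $G$ is flat over $\Z$, both schemes are $G$-stable
and $\pi$ is equivariant.

Define the {\it big cells}
\[
\M^\circ:=\{([v_0],\dots,[v_r])\in\M:\Delta_k(v_k)\ne0\text{ for all }k\},
\qquad \T^\circ:=\pi^{-1}(\M^\circ).
\]
For a subscheme $Z$ of $\T$ or $\M$, let $Z^\circ$ be its intersection with the big
cell.

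\begin{lemma}\label{move}
Let $Z$ be a $G$-stable subscheme of $\T$ or $\M$.
\begin{enumerate}[label={\rm(\alph*)}]
\item In each geometric fiber, $Z^\circ$ meets every $G$-orbit of $Z$ and is dense
in $Z$.
\item If $Z^\circ$ is smooth over $\Z$, then so is $Z$.
\item If $Z\subset\T$ and $Z^\circ\to\M^\circ$ is flat (resp.\ surjective, an
isomorphism), then so is $Z\to\M$.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma \ref{move}}
Let $z$ be a point of $Z$ over an algebraically closed field $\K$, with components
$[v_k]\in\PP(V_k)$. For each $k$, some $P_I(v_k)$ is non-zero, and a permutation
matrix in $G$ carries $I$ to $I_k$. Hence none of the functions
$g\mapsto\Delta_k(gv_k)$ vanishes identically on $G_\K$. As $G_\K$ is irreducible,
$gz$ lies in $Z^\circ$ for all $g$ in a dense open subset. This proves (a).

The action $G\times Z\to Z$ is smooth, since it differs from the projection by the
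automorphism $(g,z)\mapsto(g,gz)$. By (a), its restriction $G\times Z^\circ\to Z$ is a
smooth surjection. Smoothness over $\Z$ passes from the source of such a map to its
target \cite[17.7.7]{EGA}, which gives (b). Finally, the base change of $Z\to\M$ along
the smooth surjection $G\times\M^\circ\to\M$ is $G\times Z^\circ\to G\times\M^\circ$,
and the properties in (c) descend along this base change
\cite[2.5.1, 2.6.1, 2.7.1]{EGA}.
\end{pf}

\section{Coordinates on the big cell}\label{coord}

\subsection{A normal form for \texorpdfstring{$p$}{p}-planes}

Let $X^\circ\subset X$ be the open subscheme where $\Delta_0,\dots,\Delta_r$ are
invertible. For $c=(c_1,\dots,c_r)\in\Gm^r$, define the diagonal $p$-plane
\[
W(c):=\langle e_1+c_1e_{p+1},\ \dots,\ e_r+c_re_{p+r},\ e_{r+1},\ \dots,\ e_p\rangle.
\]
Its Pl\"ucker vector is $\sum_Jc_J\varepsilon_J$, where $c_J:=\prod_{j\in J}c_j$. Let
$U\subset G$ consist of the matrices $u$ that satisfy
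\begin{equation}\label{U}
\begin{aligned}
ue_j&\in e_j+\langle e_i:i<j,\ i\le r\rangle&&\text{for }1\le j\le m,\\
ue_j&\in e_j+\langle e_i:i>j,\ i>p\rangle&&\text{for }m<j\le p+r,
\end{aligned}
\end{equation}
and fix the other basis vectors. Thus $U$ is an affine space, and $\Z[U]$ is the
polynomial ring in the entries left free by (\ref{U}).

\begin{lemma}\label{normal}
The map $(u,c)\mapsto uW(c)$ is an isomorphism $U\times\Gm^r\to X^\circ$. As a
function on $X^\circ$, each free entry of $u$ equals $\pm P_I/\Delta_k$ for some $k$
and some $I$ of weight $k$.
\end{lemma}

\begin{pf}{Lemma \ref{normal}}
For $u\in U$, the operator $u-1$ lowers indices in $E_1$ and raises them in $E_2$.
Since $k\le m\le p+k$, the matrix $u$ preserves $\langle e_i:i\notin I_k\rangle$ and
has determinant $1$ on the quotient. Hence $\Delta_k\circ u=\Delta_k$, and the
Pl\"ucker vector $\omega$ of $uW(c)$ satisfies
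\begin{equation}\label{omega}
\omega=u\sum_Jc_J\varepsilon_J,\qquad\Delta_k(\omega)=c_1\cdots c_k.
\end{equation}
In particular $uW(c)\in X^\circ$.

To construct the inverse, let $W$ be a point of $X^\circ$ with values in any ring. For
$j\in I_k$, let $w_j^k$ be the unique vector in $W$ whose coordinates indexed by $I_k$
agree with those of $e_j$. By Cramer's rule, its $i$-th coordinate for $i\notin I_k$ is
\begin{equation}\label{cramer}
\pm P_{(I_k\setminus\{j\})\cup\{i\}}/\Delta_k.
\end{equation}
We define $c$ and the columns of $u$ as follows.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $1\le k\le r$, and let $c_k$ be the $(p+k)$-th coordinate of $w_k^{k-1}$.
The other coordinates of this vector in $I_k$ vanish, so $w_k^{k-1}=c_kw_{p+k}^k$.
Comparing $k$-th coordinates shows that $c_k$ is a unit. Let $ue_k$ be the
$E_1$-component of $w_k^{k-1}$, and let $ue_{p+k}$ be the $E_2$-component of
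$w_{p+k}^k$. Then $u(e_k+c_ke_{p+k})=w_k^{k-1}$.

\item Let $r<j\le m$. Then $r=m'$, so $I_r$ contains every index of $E_2$. Put
$ue_j:=w_j^r\in E_1$.

\item Let $m<j\le p$. Then $m=s$, so $I_0$ contains every index of $E_1$. Put
$ue_j:=w_j^0\in E_2$.
\end{enumerate}
These columns have the shape (\ref{U}), so they define a point $u\in U$. By
construction $uW(c)\subset W$, and equality holds because both are direct summands of
rank $p$. Conversely, suppose that we start from $W=uW(c)$. By (\ref{U}), the vectors
$u(e_k+c_ke_{p+k})$ and $ue_j$ for $r<j\le p$ have the coordinates that characterize
the vectors $w_k^{k-1}$, $w_j^r$, $w_j^0$ in (i)--(iii). So the construction returns
$(u,c)$, and the two maps are inverse.

In every case, $ue_j$ is the component of some $w_j^k$ in the summand containing $e_j$.
Its free entries are therefore given by (\ref{cramer}) with $e_i$ and $e_j$ in the same
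summand, and then $(I_k\setminus\{j\})\cup\{i\}$ has weight $k$.
\end{pf}

\subsection{Coordinate charts for \texorpdfstring{$\M^\circ$ and $\T^\circ$}{M and T}}

We identify $X^\circ$ with its image under $\mathcal K$, a dense open subscheme of
$\T^\circ$. A point of $\T^\circ$ is written $([\omega];[\eta_0],\dots,[\eta_r])$, where
$\eta_k$ is normalized by $\Delta_k(\eta_k)=1$. The identity
\begin{equation}\label{span}
\omega=\sum_{k=0}^r\Delta_k(\omega)\,\eta_k
\end{equation}
holds on $X^\circ$, hence on all of $\T^\circ$. Consequently $\T^\circ$ is covered by the
$r+1$ open subschemes
\[
\T_l:=\{\Delta_l(\omega)\ne0\}\subset\T^\circ,\qquad0\le l\le r.
\]
Set $t_k:=c_k/c_{k-1}$ for $2\le k\le r$. In what follows, the symbols $c_0^{-1}$ and
$c_{r+1}$ are to be omitted wherever they occur.

\begin{proposition}\label{rings}
We have $\M^\circ=\Spec A$ and $\T_l=\Spec A_l$, where $A$ and $A_l$ are the following
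subrings of $\mathcal O(X^\circ)=\Z[U][c_1^{\pm1},\dots,c_r^{\pm1}]$:
\[
A=\Z[U][t_2,\dots,t_r],\qquad A_l=A[c_l^{-1},c_{l+1}].
\]
\end{proposition}

\begin{pf}{Proposition \ref{rings}}
Each of $\M^\circ$ and $\T_l$ is an integral closed subscheme of a product of standard
affine charts of projective spaces, and each is dominated by $X^\circ$. So they are
affine, and their rings $A$ and $A_l$ are the subrings of $\mathcal O(X^\circ)$ generated
by the affine coordinates. That is, $A$ is generated by the coordinates $P_I/\Delta_k$
of the vectors $\eta_k$, and $A_l$ is generated over $A$ by the coordinates of
$\omega/\Delta_l(\omega)$.

By Lemma \ref{normal}, $A$ contains $\Z[U]$. The matrices of $u$ and $u^{-1}$ on $V_k$
have entries in $\Z[U]$, so $A$ is also generated over $\Z[U]$ by the coordinates of the
vectors $u^{-1}\eta_k$. By (\ref{omega}),
\[
u^{-1}\eta_k=\sum_{J=\{j_1<\dots<j_k\}}
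\frac{c_{j_1}}{c_1}\cdots\frac{c_{j_k}}{c_k}\;\varepsilon_J.
\]
Every coefficient is a monomial in $t_2,\dots,t_r$, because $j_i\ge i$. For
$1\le k<r$, the coefficient for $J=\{1,\dots,k-1,k+1\}$ is $t_{k+1}$. This proves the
formula for $A$.

By (\ref{span}), $A_l$ is generated over $A$ by the ratios
$\Delta_k(\omega)/\Delta_l(\omega)$. They equal $c_{l+1}\cdots c_k$ for $k>l$ and
$(c_{k+1}\cdots c_l)^{-1}$ for $k<l$; in particular they include $c_{l+1}$ and
$c_l^{-1}$. These two suffice, since $c_j\in c_{l+1}A$ for $j>l$ and
$c_j^{-1}\in c_l^{-1}A$ for $j\le l$.
\end{pf}

\begin{example}
For $s=p=2$ and $n=4$, the normal form is the row space of
\[
\begin{pmatrix}1&0&c_1&c_1y\\ x&1&0&c_2\end{pmatrix}.
\]
The coordinates of weight $1$ are $[P_{23}:P_{13}:P_{24}:P_{14}]=[1:x:y:xy-t_2]$. Thus
$A=\Z[x,y,t_2]$ is the ring of a standard chart of $\M=\PP^3$.
\end{example}

We now restate Proposition \ref{rings} in toric terms. Since $t_{l+1}=c_l^{-1}c_{l+1}$
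for $0<l<r$, the ring $A_l$ is generated over $\Z[U]$ by the $r$ characters
\begin{equation}\label{chars}
t_2,\ \dots,\ t_l,\ c_l^{-1},\ c_{l+1},\ t_{l+2},\ \dots,\ t_r
\end{equation}
of $\Gm^r$. They form a basis of the character lattice, and they define the cone
\[
\sigma_l:=\{a\in\mathbb R^r:a_1\le\dots\le a_l\le0\le a_{l+1}\le\dots\le a_r\}.
\]
The basis dual to (\ref{chars}) is
$\rho_r^+,\dots,\rho_{r+1-l}^+,\rho_{l+1}^-,\dots,\rho_r^-$, in this order, where
\[
\rho_i^+:=(-1,\dots,-1,\underbrace{0,\dots,0}_{i-1}),\qquad
\rho_i^-:=(\underbrace{0,\dots,0}_{i-1},1,\dots,1),\qquad1\le i\le r.
\]
The cones $\sigma_0,\dots,\sigma_r$ subdivide the Weyl chamber $a_1\le\dots\le a_r$
according to the position of $0$. With their faces they form a smooth fan with the $2r$
rays $\rho_i^\pm$. Let $Y$ be its toric scheme over $\Z$.

\begin{corollary}\label{product}
The isomorphism of Lemma \ref{normal} extends to an isomorphism
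$U\times Y\cong\T^\circ$. In each geometric fiber, the product of $U$ with a
$\Gm^r$-orbit of $Y$ lies in a single $G$-orbit.
\end{corollary}

\begin{pf}{Corollary \ref{product}}
By (\ref{chars}), $\T_l$ is the product of $U$ with the affine chart of $\sigma_l$. Its
open subset $\T_l\cap\T_k$ is obtained by inverting the character
$\Delta_k(\omega)/\Delta_l(\omega)$, which cuts out the face $\sigma_l\cap\sigma_k$ of
$\sigma_l$. So the charts are glued exactly as in $U\times Y$.

For $c\in\Gm^r$, let $d(c)\in G$ multiply $e_{p+k}$ by $c_k$ for $1\le k\le r$ and fix the
other basis vectors. Then $d(c)W(c')=W(cc')$. Hence the identity
$(u,cy)=u\,d(c)\cdot(1,y)$ holds for $y\in\Gm^r$, and by density for all $y\in Y$. The
second assertion follows.
\end{pf}

\section{Orbit decomposition of \texorpdfstring{$\T_{s,p,n}$}{T}}\label{orbits}

We use the orbit--cone correspondence \cite[\S 3.1]{Fu} in the following form, which can
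be read off over $\Z$ from the charts (\ref{chars}). The complement of the torus in $Y$
consists of one prime divisor $Y_i^\pm$ for each ray $\rho_i^\pm$. In the chart of a cone
$\sigma_l$ containing this ray, $Y_i^\pm$ is the zero scheme of the dual coordinate, and it
misses the other charts. A set of these divisors has non-empty intersection exactly when
their rays lie in one cone. The intersection is then smooth over $\Z$ of the expected
codimension. In each geometric fiber, its points that lie on no further $Y_i^\pm$ form one
dense torus orbit.

Let $\Omega_k\subset\T$ be the $G$-stable open subscheme on which the first component
$[\omega]$ has $\omega_k\ne0$, and put $\Omega:=\bigcap_k\Omega_k$. By (\ref{span}) we have
$\Omega_k^\circ=\T_k$, and so $\Omega^\circ=U\times\Gm^r$. Define $D_i^\pm$ to be the closure
of $U\times Y_i^\pm$ in $\T$. For any pair $\bI=(I^+,I^-)$ of subsets of $\{1,\dots,r\}$, let
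$D_{\bI}$ be the corresponding scheme-theoretic intersection, with
$D_{(\emptyset,\emptyset)}=\T$. Let $O_{\bI}\subset D_{\bI}$ be the complement of the
remaining divisors $D_i^\pm$.

\begin{lemma}\label{strata}
The $D_i^\pm$ are the irreducible components of $\T\setminus\Omega$, and they are
$G$-stable. The scheme $D_{\bI}$ is non-empty if and only if (\ref{adm}) holds. In that case
it is smooth over $\Z$, its geometric fibers are irreducible of codimension $|I^+|+|I^-|$,
and in each of them $O_{\bI}$ is a dense $G$-orbit.
\end{lemma}

\begin{pf}{Lemma \ref{strata}}
Let $D$ be an irreducible component of $\T\setminus\Omega$, with the reduced structure. The
scheme $G\times D$ is integral, and its image under the action lies in $\T\setminus\Omega$
and contains $D$. So $D$ is $G$-stable, and it meets $\T^\circ$ by Lemma \ref{move}(a). The
components are therefore the closures of the components $U\times Y_i^\pm$ of
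$\T^\circ\setminus\Omega^\circ$.

It follows that $D_{\bI}$ and $O_{\bI}$ are $G$-stable, and that $D_{\bI}^\circ$ is the
product of $U$ with the corresponding intersection in $Y$. The rays involved all lie in
$\sigma_l$ if and only if
\[
r+1-\min I^+\le l\le\min I^--1,
\]
and such an $l\in\{0,\dots,r\}$ exists exactly when (\ref{adm}) holds. The assertions about
non-emptiness, smoothness, irreducibility and codimension thus hold for $D_{\bI}^\circ$, and
they pass to $D_{\bI}$ by Lemma \ref{move}(a),(b). In a geometric fiber, $O_{\bI}^\circ$ is
the product of $U$ with one torus orbit, so it lies in one $G$-orbit by Corollary
\ref{product}. Since it meets every $G$-orbit of $O_{\bI}$, the non-empty open subset
$O_{\bI}$ of $D_{\bI}$ is a single orbit.
\end{pf}

\begin{lemma}\label{flat}
The morphism $\pi$ is flat, and it maps each $\Omega_k$ onto $\M$. It restricts to
isomorphisms $D_1^\pm\to\M$. For $2\le i\le r$,
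\[
\pi(D_i^-)=\pi(D_{r+2-i}^+)=\pi(D_1^-\cap D_i^-).
\]
\end{lemma}

\begin{pf}{Lemma \ref{flat}}
By Proposition \ref{rings} and (\ref{chars}), $A_0=A[c_1]$ and $A_r=A[c_r^{-1}]$ are
polynomial rings in one variable over $A$, and for $0<l<r$,
\begin{equation}\label{node}
A_l=A[x,y]/(xy-t_{l+1}),\qquad x=c_l^{-1},\quad y=c_{l+1}.
\end{equation}
The last ring has the $A$-basis $1,x,y,x^2,y^2,\dots$. So every $A_l$ is a non-zero free
$A$-module, and every $\T_l\to\M^\circ$ is flat and surjective. The scheme $(D_1^-)^\circ$
lies in $\T_0$, where it is $\{c_1=0\}$, and $(D_1^+)^\circ$ lies in $\T_r$, where it is
$\{c_r^{-1}=0\}$. Both map isomorphically onto $\M^\circ$. The assertions about flatness,
$\Omega_k$ and $D_1^\pm$ now follow from Lemma \ref{move}(c).

Let $2\le i\le r$. In the chart (\ref{node}) with $l=i-1$, we have $D_i^-=\{y=0\}$ and
$D_{r+2-i}^+=\{x=0\}$. In $\T_0$ we have $D_1^-\cap D_i^-=\{c_1=t_i=0\}$. Each of these three
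loci has image $\{t_i=0\}\subset\M^\circ$. The three subschemes of $\T$ are irreducible and
$\pi$ is proper, so each maps onto the closure of $\{t_i=0\}$ in $\M$.
\end{pf}

\begin{pf}{Theorem \ref{main}}
Projectivity, the $G$-action and the morphism $R$ were obtained in \S\ref{prelim}. Lemma
\ref{strata} for $\bI=(\emptyset,\emptyset)$ shows that $\T$ is smooth with open orbit
$\Omega$. For the other $\bI$, it shows that the $2r$ components $D_i^\pm$ of
$\T\setminus\Omega$ are smooth divisors with simple normal crossings. The $O_{\bI}$ with
$\bI$ as in (\ref{adm}) partition $\T$, so they list every orbit exactly once, and their
closures are the $D_{\bI}$. This is Property (C).

By Lemma \ref{flat}, $\M$ is isomorphic to each of the smooth projective schemes $D_1^\pm$,
which is Property (A). The same lemma gives Property (B) for
\[
\mathcal P:=(\pi|_{D_1^-})^{-1}\circ\pi,\qquad\check D_i=D_1^-\cap D_i^-.
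\]

If $1\in I^-$, then (\ref{adm}) holds exactly when $I^+=\emptyset$. So the orbit closures in
$D_1^-$ are the intersections $\bigcap_{i\in J}\check D_i$, one for each
$J\subset\{2,\dots,r\}$, and they are smooth of codimension $|J|$ in $D_1^-$. As there are
finitely many orbits, every $G$-stable prime divisor of $D_1^-$ is an orbit closure, hence
one of the $\check D_i$. This is Property (D).
\end{pf}

\begin{pf}{Theorem \ref{hilb}}
Let $h:\M\to\Hilb(X)$ classify the flat family $\T\subset X\times\M$. Suppose that
$f,f':S\to\M$ pull this family back to the same subscheme $Z\subset X\times S$. For each
$k$, the open subscheme $\{\omega_k\ne0\}$ of $Z$ is a base change of $\Omega_k\to\M$, so it
is faithfully flat and finitely presented over $S$ by Lemma \ref{flat}. On $\Omega_k$, the
$k$-th component of $\pi$ equals $[\omega_k]$, since this is true on $X^\circ$. Hence the
$k$-th components of $f$ and $f'$ agree on a faithfully flat cover of $S$, and $f=f'$. Thus
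$h$ is a proper monomorphism, that is, a closed immersion \cite[8.11.5]{EGA}.

Now work over an algebraically closed field $\K$. At the image of a point
$uW(c)\in X^\circ$, all the $t_i$ are non-zero. By Proposition \ref{rings}, the fiber of
$\pi$ through this point is the projective line $\Spec\K[c_1]\cup\Spec\K[c_1^{-1}]$. Scaling
$E_2$ by $\lambda$ commutes with $u$ and sends $uW(c)$ to $uW(\lambda c)$, so this fiber is
the closure of the $\Gm$-orbit of $uW(c)$. Since $\pi(X^\circ)$ is dense in the smooth
variety $\M$, the image of $h$ is $X/\!\!/\Gm$.
\end{pf}

\end{document}
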